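# Team Formation at an Online Quantum Game Jam

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies how to form and support teams at online Quantum Game Jams, where a team needs expertise in both quantum physics and game development and where participants may withdraw. Existing guidelines call for balanced teams and available mentors, but do not specify the balance or the mentoring capacity needed. The first part of the study analyses a simple rule, dealing out the experts like cards, in a model with independent withdrawals. The rule always maximises the probability that every team ends with both kinds of expertise. For a common retention rate, it maximises the expected number of such teams for all participant pools and mentor rosters exactly when retention is at least $(3-\sqrt5)/2\approx38.2\%$. When participants may also be moved between teams, the exact threshold is 50%. The second part derives team sizes and the support they require. The findings are turned into quantitative guidelines for Quantum Game Jams and other science game jams.

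## 1 Introduction

A game jam gathers people to make games within a short time and under shared constraints [11]. A *Quantum Game Jam* (QGJ) takes its theme from quantum physics and depends on cooperation between physicists and game developers [12]. Piispanen, Anttila and Skult studied five online QGJs and drew up guidelines for organising them [14]. They advise organisers to steer participants into balanced teams and to keep a mentor of each discipline available. They also name team building as the hardest part of the events, and withdrawal as a subject needing further study.

These two concerns are connected. A team with one physicist and one developer is balanced on Friday, but it loses a whole discipline if either leaves on Saturday. Larger teams are safer, but there are fewer of them. The best composition could also depend on the help available later, since mentors and replacement members are shared by all teams.

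The investigation has two parts. The first asks how the experts should be divided among a given number of teams. It gives necessary and sufficient conditions for one division to be optimal whatever support is available. The second asks how many teams to form and how much support to arrange. Together they strengthen the team formation and mentoring guidelines of [14] into explicit rules with proofs of optimality.

The results concern a stated model, and no new participant data were collected. All proofs are in the Appendix.

## 2 Game Jams and team formation

Advice on organising short creative events comes mainly from case studies. The hackathon planning kit of Nolte et al. covers twelve organiser decisions, and both of its example timelines ask for teams of similar size [13]. Recent work on quantum hackathons builds the event around learning goals [1]. Section 5 shows that equalising the number of experts per team can be strictly worse than the rule proposed here.

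The closest mathematical work is on the assembly of unreliable systems. Derman, Lieberman and Ross showed that when a system needs all of its parts, the most reliable parts should be grouped together [4], a principle extended by Hwang and Rothblum [10]. When any one part suffices, the systems should instead be made equally reliable where possible [5]. El-Neweihi, Proschan and Sethuraman used majorisation to allocate components within a single series-parallel system [6]. Moving a working part to replace a failed one is known in this field as cannibalisation [9].

A QGJ team needs both disciplines, but one person suffices for each. The grouping and equalising principles therefore compete. The rule studied below borrows from both, and the question is when this combination is exactly optimal.

**Robust team formation** studies how to select one team that can withstand, or be repaired after, the loss of members [3, 15]. Dropout-robust selection of a single panel has also been studied [8]. In the present problem many teams compete for the same experts and the same repairs. To our knowledge, the thresholds in Theorem 1, and their validity for every amount of support, are new.

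## 3 Withdrawal at the Quantum Game Jam

The counts reported for the Global QGJ [14] give a rough indication of retention (Table 1).

**Table 1: Registrations and credited creators reported in [14], with their ratio.**

| Event | Registrations | Credited creators | Ratio |
|---|---|---|---|
| 2021 | 42 | 17 | 0.405 |
| 2022 | 78 | 44 | 0.564 |
| Both | 120 | 61 | 0.508 |

These ratios are not measured retention rates. Some registrants may never have joined a team, one game came from outside the registered participants, and the counts are not divided by discipline. They do suggest that a useful rule must work when about half of the participants leave.

## 4 Methods

### 4.1 Participants and teams

There are $A$ physicists and $B$ game developers, together called *experts*. A person with both backgrounds is listed under one role. Newcomers may join any team and do not enter the calculations.

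A *plan* for $m\le\min(A,B)$ teams gives team $t$ exactly $a_t\ge1$ physicists and $b_t\ge1$ developers, and uses every expert. Each physicist stays with probability $p$ and each developer with probability $p'$, all independently. Here $0<p,p'<1$, and we write $q=1-p$ and $q'=1-p'$.

The **dealt plan** hands out the physicists to teams $1,2,\dots,m,1,2,\dots$ in turn. It then does the same with the developers, *starting again from team 1*. Each role is thus spread evenly, and the extra members of both roles go to the first teams.

### 4.2 Evaluating a plan

At a checkpoint the organiser sees who has withdrawn. A team has a *vacancy* in a role if all of its experts in that role have left. Two kinds of support are available.

- **Mentor places.** One place supplies one role to one team. The *roster* is any finite list of places, each usable for physics, for development, or for either. A mentor who can support three teams provides three places.
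- **Transfers.** Up to $R$ of the remaining experts may be moved to other teams.

A team is *covered* if it then has both roles, through members or mentors. Let $N$ be the largest number of teams that the organiser can cover. A plan is evaluated by the expected number $\mathbb E N$ and by the probability $\Pr(N=m)$ of covering every team.

## 5 Results

### 5.1 Composition of the teams

**Theorem 1.** Compare the dealt plan with all plans having the same $A$, $B$ and $m$.

**(a)** For all retention rates, all rosters and all $R$, the dealt plan maximises $\Pr(N=m)$.

**(b)** Let $R=0$. The dealt plan maximises $\mathbb E N$ for all $A,B,m$ and all rosters if and only if
$$q(1+q')\le1\quad\text{and}\quad q'(1+q)\le1.\tag{1}$$

**(c)** The dealt plan maximises $\mathbb E N$ for all $A,B,m$, all rosters and all $R$ if and only if
$$p+p'\ge1.\tag{2}$$

**(d)** If (1) holds, then for every roster and every $R$ the dealt plan falls short of the largest $\mathbb E N$ by at most $(\sqrt{A+B}+\sqrt m)/4$.

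For $p=p'$, condition (1) reads $p\ge(3-\sqrt5)/2\approx0.382$, and condition (2) reads $p\ge1/2$. All three ratios in Table 1 satisfy (1), and the last two satisfy (2). Part (a) without support is the classical principle of spreading redundancy evenly (cf. [6]). The main contribution lies in (b) and (c).

The dealt plan uses neither the retention rates nor the roster. By averaging, it remains optimal when these are themselves uncertain, for example because mentors may cancel. It is enough that the model and the relevant condition hold in each possible scenario.

### 5.2 Number of teams and amount of support

The next result compares all *divisions* of the experts, with any number of teams and including teams that start without one of the roles. Put
$$\kappa(q)=\max_{s=1,2,\dots}\frac{(1-q^s)^2}{s}.$$
Let $q_0$ be the positive root of $q^2=(\sqrt{3/2}-1)(1+q)$, and let
$$J=[\,1-q_0,\ 2-\sqrt2\,]\approx[0.4004,\ 0.5858].$$

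**Theorem 2.**

**(a)** With $C$ mentor places and $R$ transfers, every division satisfies
$$\mathbb E N\le\sqrt{\kappa(q)\kappa(q')AB}+C+R.$$

**(b)** The maximum defining $\kappa(q)$ is attained at $s=2$ exactly when $p\in J$. If $p,p'\in J$, $A=B=n$ is even and there is no support, then teams of **two physicists and two developers** are optimal among all divisions.

**(c)** Let $p=p'\in J$ and let $A=B=n$ be even. Suppose there are no mentors and $R\le q^2(1-q^2)n$. No division has $\mathbb E N$ above $U=\min\{\kappa(q)n+R,\ pn\}$, and teams of two and two achieve at least $U-\sqrt n$.

All three ratios in Table 1 lie in $J$, although the 2021 ratio does so narrowly. Without support, the value of a plan is
$$\mathbb E N=\sum_{t=1}^m(1-q^{a_t})(1-q'^{\,b_t}).\tag{3}$$
Table 2 illustrates the two theorems using this formula.

**Table 2: Exact values for 12 physicists and 12 developers, with $p=p'=1/2$ and no support.**

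| Teams | Composition (physicists, developers) | $\mathbb E N$ |
|---|---|---|
| 12 | all (1,1) | 3 |
| 8, equal sizes | four (2,1), four (1,2) | 3 |
| 8, dealt | four (2,2), four (1,1) | 3.25 |
| 6 | all (2,2) | **3.375** |
| 4 | all (3,3) | 3.0625 |

Transfers can have a much larger effect. At $p=p'=1/2$ and $A=B=n$, no division without support covers more than $9n/32$ teams on average. With $3n/16$ transfers, teams of two and two cover at least $15n/32-\sqrt n$. At a large event, moving fewer than one in ten of the $2n$ experts therefore raises expected coverage by about two thirds.

### 5.3 More than two roles

Some science game jams require $k$ roles, with withdrawal probabilities $q_1,\dots,q_k\in(0,1)$. Plans and dealing are defined as before, with every role dealt from team 1.

**Theorem 3.**

**(a)** Without support, the dealt plan maximises $\mathbb E N$ for all pools and all numbers of teams if and only if
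$$q_h\prod_{l\ne h}(1+q_l)\le1\quad\text{for every role }h.\tag{4}$$

**(b)** For $k=3$ and any withdrawal probabilities, there is a pool for which no two-team plan maximises $\mathbb E N$ for every roster.

The independence from the roster in Theorem 1 thus does not extend to three roles.

## 6 Guidelines for forming teams at an online Quantum Game Jam

The following recommendations refine the advice on teams and mentors in [14]. They are meant to be used with its advice on conduct, platforms and learning materials.

**Record a main role at registration, and fix the number of teams before confirming the pitches.** With equally many physicists and developers and an expected retention of 41–58%, aim for two of each per team. For other pools, evaluate (3) on the dealt plan for each $m$. Under (1), the best of these is the best division without support, since a team that starts without a role can be merged into another at no loss.

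**Deal the seats, and let the participants choose among them.** Only the number of seats per role matters. Interests, languages and time zones can decide who takes each seat.

**Give the extra physicists and the extra developers to the same teams.** Without support, a (2,2) team beside a (1,1) team is strictly better than a (2,1) team beside a (1,2) team. If similar team sizes are wanted, even them out with newcomers.

**Size the mentor roster from the number of vacancies to be expected.** Write $A=sm+e$ with $0\le e<m$. Under the dealt plan, the number of physics vacancies is the sum of independent variables with distributions $\mathrm{Bin}(e,q^{s+1})$ and $\mathrm{Bin}(m-e,q^s)$. Development vacancies are computed in the same way and are independent of these. For six (2,2) teams at 50% retention and no transfers, one, two and three places per discipline cover all teams with probability 29%, 69% and 93% respectively.

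**Use the mid-event status report as a checkpoint for transfers.** Announce at the opening that moves may be proposed. Leave one expert of each role in the teams that continue, and invite the others to fill vacancies.

**Record retention separately for each role.** Count from team formation to submission. These two rates determine which of conditions (1) and (2) applies.

## 7 Discussion

An organiser who forms teams on the first evening seldom knows the retention rate or the help that will be available later. Theorem 1 shows that, once the number of teams is chosen, precise knowledge of either is unnecessary. A lower bound on retention is enough.

Below the thresholds, the dealt plan can lose because a physicist adds more to a team that is likely to keep a developer. The thresholds describe exact optimality, and crossing one need not cause a large loss. In particular, the example proving that (2) is necessary uses a very uneven pool and gains very little.

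The model has limits. Coverage measures access to expertise, and does not measure learning, enjoyment or the quality of a game. Withdrawals are independent and are known at one checkpoint, whereas in practice one departure may prompt another. Experts in the same role are interchangeable and accept transfers. A project that loses all of its experts can still be continued with support, for instance by its newcomers. Whether the guidelines increase the number of finished games remains to be tested at an event.

## 8 Conclusions

This paper has given the recommendation of balanced teams at online QGJs a precise form and has determined when that form is optimal. Dealing always gives the best chance of covering every team. For a common retention rate, it gives the largest expected number of covered teams from about 38.2% upwards with any mentor roster, and from 50% upwards with any number of transfers as well. Neither threshold can be lowered. For equal pools and retention near one half, the results support teams of two physicists and two developers, together with a checkpoint at which vacancies are filled.

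## Appendix

Vectors are compared coordinatewise, $|d|$ is the sum of the coordinates of $d$, and $x^+=\max(x,0)$. We take $\binom ai=0$ for $i>a$.

### A. The best use of support

Let $X$ and $Y$ be the numbers of remaining physicists and developers. Let $\mathcal C$ be the set of pairs $z=(z_1,z_2)$ such that $z_1$ physics vacancies and $z_2$ development vacancies can be matched to distinct mentor places.

Call a set of teams *affordable* if its vacancy totals $d=(d_1,d_2)$ admit some $z\in\mathcal C$ with $z\le d$ and $|d|-|z|\le R$. Affordability depends only on $d$. It is preserved when $d$ decreases to $d'$, because $z$ can be replaced by $\min(z,d')$. Let $M$ be the largest size of an affordable set, and put
$$H=\max\{T:\ ((T-X)^+,(T-Y)^+)\in\mathcal C\}.$$
Two facts will be used repeatedly.

- Changing the vacancies of one team changes $M$ by at most 1, since that team can be dropped from a largest affordable set.
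- $H$ is a non-decreasing function of $(X,Y)$ alone, and $H(X+1,Y+1)=H(X,Y)+1$.

**Lemma 1.** $N=\min(H,M)$. If $R=0$, then $N=M$.

*Proof.* Take a set of $T$ teams with vacancy totals $d$, and put $z^0=((T-X)^+,(T-Y)^+)$. Since $T-d_1\le X$ and $T-d_2\le Y$, we have $z^0\le d$.

Suppose the set is covered. At most $X$ of its teams have a physicist and at most $Y$ have a developer, so $z^0\in\mathcal C$ and $T\le H$. Each vacancy not filled by a mentor needs its own transfer, so the set is affordable.

Conversely, suppose the set is affordable and $T\le H$. Match $z^0$ of its vacancies to mentor places. Enlarge this to a maximum matching by augmenting paths, which keeps matched vacancies matched. The resulting totals satisfy $z\ge z^0$, and at most $R$ vacancies remain. Keep one physicist in each of the $T-d_1$ selected teams that have one. This leaves $X-T+d_1\ge d_1-z_1$ physicists free to move. The same holds for developers, so the set can be covered.

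Subsets of affordable sets are affordable, which gives $N=\min(H,M)$. If $R=0$, affordability gives $d\in\mathcal C$ and hence $z^0\in\mathcal C$. Thus $M\le H$. ∎

### B. Reduction to two teams

To *re-deal* two teams is to pool their experts and deal them between those two teams. Both teams still have every role afterwards.

**Lemma 2.** For any number of roles, if re-dealing two teams never lowers an objective that is symmetric in the teams, then the dealt plan maximises it.

*Proof.* Among the optimal plans, take those with the least sum of squared role counts. Among these, take one with the greatest sum of squared team sizes.

If two teams differed by at least 2 in some role, re-dealing would lower the first sum. So all differences are at most 1. If each of two teams exceeded the other in some role, re-dealing would preserve the first sum and raise the second. The teams are therefore totally ordered and differ by at most 1 in every role. Up to relabelling, this is the dealt plan. ∎

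Now fix two teams $(a_1,b_1)$ and $(a_2,b_2)$, and **condition on all withdrawals in the other teams**. Within the pair, define the following quantities.

- $i$ and $j$ are the numbers of remaining physicists and developers.
- $n_Q$ and $n_G$ are the numbers of physics and development vacancies.
- $K$ is the number of teams without a vacancy.

Re-dealing does not change the distribution of $(i,j)$, and $H$ is now a function $H(i,j)$.

**Lemma 3.** If $\phi(i,j,n_Q,n_G)$ is non-increasing in its last two arguments, then re-dealing does not lower $\mathbb E\phi$.

*Proof.* Given $(i,j)$, the variables $n_Q$ and $n_G$ are independent. If $i=0$, then $n_Q=2$. If $i\ge1$, then $n_Q\in\{0,1\}$ and
$$\Pr(n_Q=1\mid i,j)=\left[\binom{a_1}{i}+\binom{a_2}{i}\right]\Big/\binom{a_1+a_2}{i}.$$
The function $a\mapsto\binom ai$ has non-decreasing increments $\binom a{i-1}$, so an even split minimises this probability. The same argument applies to $n_G$. ∎

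Write $M(x,y)$ for the value of $M$ when the two teams have vacancy sets $x,y\subseteq\{Q,G\}$. This function is symmetric and non-increasing. The counts $(n_Q,n_G)$ determine the unordered pair $\{x,y\}$, with one exception: the counts $(1,1)$ arise from both $(QG,\varnothing)$ and $(Q,G)$.

**Lemma 4.** Put $\mu=M(Q,G)$. One of the following holds.

(i) $M$ is a non-increasing function of $(n_Q,n_G)$ alone.

(ii) $M=\mu+K$ whenever $i,j\ge1$.

*Proof.* Take a largest affordable set for $(Q,G)$. If it contains both teams or neither, it is also affordable for $(QG,\varnothing)$. If it contains exactly one, use the team without vacancies in its place. Hence $M(QG,\varnothing)\ge\mu$, and equality gives (i).

Suppose $M(QG,\varnothing)>\mu$. A largest affordable set for $(QG,\varnothing)$ contains the second team, which has no vacancy. It cannot also contain the first, because it would then be affordable for $(Q,G)$. Removing the vacancies of the first team and adding that team to the set gives
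$$M(\varnothing,\varnothing)\ge M(QG,\varnothing)+1\ge\mu+2.$$
Changing one team changes $M$ by at most 1. This forces
$$M(\varnothing,\varnothing)=\mu+2,\qquad M(Q,\varnothing)=M(\varnothing,G)=M(QG,\varnothing)=\mu+1.$$
Together with $(Q,G)$, these are all the patterns possible when $i,j\ge1$, up to symmetry. This proves (ii). ∎

The function $M(x,y)$ does not depend on how the pair's experts were divided, so the same case applies before and after re-dealing. In case (i), Lemma 3 applies directly to both $M$ and $N=\min(H,M)$. In case (ii),
$$M=\phi_1+K,\tag{5}$$
$$N=\phi_2+\mathbf 1[K\ge1,\ H\ge\mu+1]+\mathbf 1[K=2,\ H\ge\mu+2].\tag{6}$$
Here $\phi_1=\mu$ if $i,j\ge1$ and $\phi_1=M$ otherwise, while $\phi_2=\min(H,\phi_1)$. If $i=0$ or $j=0$, then $K=0$ and the vacancy counts determine $M$. Thus Lemma 3 applies to $\phi_1$ and $\phi_2$. The next section treats the remaining terms.

### C. Two inequalities

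For $k$ roles, let $f(u)=\prod_l(1-q_l^{u_l})$. This is the probability that a team with role counts $u$ has no vacancy. The inequality below is known as discrete midpoint concavity [7], and we prove it directly.

**Lemma 5.** Under (4), all positive integer vectors $u,v$ satisfy
$$f(u)+f(v)\le f\left(\left\lfloor\tfrac{u+v}2\right\rfloor\right)+f\left(\left\lceil\tfrac{u+v}2\right\rceil\right).$$

*Proof.* Write $f(u)=\alpha\beta$ and $f(v)=\alpha'\beta'$, where $\alpha,\alpha'$ collect the factors with $u_l>v_l$. Then $(\alpha-\alpha')(\beta'-\beta)\ge0$. Replacing $u,v$ by their coordinatewise minimum and maximum therefore does not lower the sum. So assume $u\le v$.

If no difference $v_l-u_l$ exceeds 1, we are done. Otherwise let the largest difference be $\delta+1\ge2$. Let $I$ be the set of roles attaining it, let $e_I$ be its indicator vector, and put $w=v-e_I$. Then $0\le w_l-u_l\le\delta$ for all $l$, and $w_l-u_l=\delta$ on $I$.

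Let $P_u(x)$ be the probability that a team with counts $u$ has vacancy set exactly $x$. For $s\ge1$ we have $1-q_l^{s+1}\le(1+q_l)(1-q_l^s)$. Hence, if $x$ contains a role $h\in I$,
$$\frac{P_w(x)}{P_u(x)}=\prod_{l\in x}q_l^{w_l-u_l}\prod_{l\notin x}\frac{1-q_l^{w_l}}{1-q_l^{u_l}}\le\Big(q_h\prod_{l\ne h}(1+q_l)\Big)^{\delta}\le1.$$

Adding one expert of each role in $I$ helps exactly when the vacancy set is a non-empty subset of $I$ and the corresponding new experts stay. Therefore
$$f(u+e_I)-f(u)=\sum_{\varnothing\ne x\subseteq I}P_u(x)\prod_{l\in x}(1-q_l)\ \ge\ f(w+e_I)-f(w).$$
So replacing $(u,v)$ by $(u+e_I,v-e_I)$ does not lower the sum. It preserves $u\le v$ and $u+v$, and it reduces $|v-u|$. Repeating this step ends at the rounded midpoints. ∎

**Lemma 6.** Under (2), for all integers $i,j\ge1$, re-dealing does not lower
$$D_{ij}=\Pr(K=2,\ \text{pair totals }(i+1,j+1))-\Pr(K=0,\ \text{pair totals }(i,j)).$$

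*Proof.* Every outcome with totals $(i,j)$ has the same probability
$$\pi=p^iq^{a_1+a_2-i}\,p'^{\,j}q'^{\,b_1+b_2-j}.$$
Every outcome with totals $(i+1,j+1)$ has probability $\theta\pi$, where $\theta=pp'/(qq')$. Since $pp'-qq'=p+p'-1$, condition (2) says that $\theta\ge1$.

For $l\ge1$, the number of sets of $l$ physicists meeting both teams is
$$W_l(a_1,a_2)=\binom{a_1+a_2}{l}-\binom{a_1}{l}-\binom{a_2}{l}.$$
With $i,j\ge1$, the event $K=0$ means that all remaining physicists are in one team and all remaining developers are in the other. Thus
$$\frac{D_{ij}}{\pi}=\theta\,W_{i+1}(a_1,a_2)\,W_{j+1}(b_1,b_2)-\binom{a_1}{i}\binom{b_2}{j}-\binom{a_2}{i}\binom{b_1}{j}.$$

Suppose $a_2\ge a_1+2$, and move one physicist from the second team to the first. The factor $W_{i+1}(a_1,a_2)$ increases by
$$\binom{a_2-1}{i}-\binom{a_1}{i}\ge\binom{a_1}{i-1}.$$
Also $W_{j+1}(b_1,b_2)\ge\binom{b_2}{j}$, because $b_1\ge1$. The first subtracted product increases by $\binom{a_1}{i-1}\binom{b_2}{j}$, and the second does not increase. The change in $D_{ij}/\pi$ is therefore at least
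$$(\theta-1)\binom{a_1}{i-1}\binom{b_2}{j}\ge0.$$

By symmetry in the teams and in the roles, both roles can be evened out in this way. If then $a_1<a_2$ and $b_1>b_2$, exchanging $b_1$ and $b_2$ changes $D_{ij}/\pi$ by
$$\left[\binom{a_2}{i}-\binom{a_1}{i}\right]\left[\binom{b_1}{j}-\binom{b_2}{j}\right]\ge0.$$
The opposite case is symmetric. The result is the re-dealt pair. ∎

### D. Proof of Theorem 1

**Part (a).** By Lemma 1, $N=m$ exactly when $H\ge m$ and the set of all teams is affordable. The indicator of this event satisfies the hypothesis of Lemma 3. Average over the other teams and apply Lemma 2.

**Part (b), sufficiency.** For two roles, (4) is (1). We have $\mathbb E K=f(a_1,b_1)+f(a_2,b_2)$, which re-dealing does not lower by Lemma 5. By Lemmas 3 and 4 and equation (5), re-dealing does not lower the conditional expectation of $M$. Averaging and applying Lemma 2 gives
$$\text{under (1), the dealt plan maximises }\mathbb E M\text{ for every roster and every }R.\tag{7}$$
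When $R=0$, we have $N=M$.

**Part (b), necessity.** Take two teams, four physicists, three developers and no support. The dealt plan is $(2,2),(2,1)$. By (3), the plan $(3,2),(1,1)$ exceeds it by
$$pq^2(1-q'^{\,2})-pq(1-q')=pqp'\,[\,q(1+q')-1\,].$$
This is positive if the first inequality in (1) fails. For the second, exchange the roles.

**Part (c), sufficiency.** Only the two indicators in (6) remain to be treated. Recall that $H(i+1,j+1)=H(i,j)+1$, and that $K=2$ requires at least two remaining experts of each role. The expectation of the sum of the indicators is therefore
$$\sum_{\substack{i,j\ge1\\H(i,j)\ge\mu+1}}\big[\Pr(\text{pair totals }(i,j))+D_{ij}\big].$$
Re-dealing preserves the range of summation and the first term. By Lemma 6 it does not lower the second. Average over the other teams and apply Lemma 2.

**Part (c), necessity.** Suppose $p+p'<1$. Take no mentors, $R=1$, and
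$$m=s+2,\qquad A=m(s+1),\qquad B=m+1.$$
In the dealt plan, team 1 is $(s+1,2)$ and every other team is $(s+1,1)$. Consider the alternative in which one physicist of team 2 starts in team 1.

Let $\Omega$ be the event that each of the $s$ other teams keeps a physicist and at least one of them loses its developer. Then $\Pr(\Omega^c)\le sq^{s+1}+p'^{\,s}$, which tends to 0 as $s\to\infty$.

Fix an outcome in $\Omega$, and let $g\le s-1$ of those teams keep their developer. Define $j$ and $K$ for teams 1 and 2 as before. In both plans,
$$M=g+K+1,\qquad X\ge s+K\ge M,\qquad Y=g+j.$$
Without mentors $H=\min(X,Y)$, so $N=g+\min(j,K+1)$.

The plans give the same value if $j\le1$, or if each of the two teams keeps exactly one developer. Two cases remain.

- With probability $p'^{\,2}q'$, exactly the two developers of team 1 stay. Then $N-g-1$ indicates whether team 1 keeps a physicist. The alternative gains $q^{s+1}-q^{s+2}=pq^{s+1}$ in expectation.
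- With probability $p'^{\,3}$, all three developers stay. Then $N-g-1$ counts the teams of the pair that keep a physicist. The alternative loses $q^s+q^{s+2}-2q^{s+1}=p^2q^s$ in expectation.

The net conditional gain is
$$pp'^{\,2}q^s(qq'-pp')=pp'^{\,2}q^s(1-p-p').$$

For any outcome of the other teams, the two plans have the same $X$ and $Y$. They also have the same vacancies unless all the unmoved physicists of team 1, or all those of team 2, withdraw. That event has probability at most $2q^s$, and on it $N$ differs by at most 2. The overall gain is thus at least
$$q^s\big[pp'^{\,2}(1-p-p')\Pr(\Omega)-4\Pr(\Omega^c)\big],$$
which is positive for large $s$.

**Part (d).** For random variables $Z_l$ with finite variances,
$$\min_l Z_l\ge\min_l\mathbb E Z_l-\sum_l(\mathbb E Z_l-Z_l)^+.$$
Since $\mathbb E(\mathbb E Z-Z)^+=\tfrac12\mathbb E|Z-\mathbb E Z|$, it follows that
$$\mathbb E\min_l Z_l\ge\min_l\mathbb E Z_l-\tfrac12\sum_l\sqrt{\operatorname{Var}Z_l}.\tag{8}$$

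We use the bounded-differences form of the Efron–Stein inequality [2, Chapter 3]. It states that a function of $r$ independent inputs, each of which can change its value by at most 1, has variance at most $r/4$. Taking the experts as inputs gives $\operatorname{Var}H\le(A+B)/4$. Taking the teams as inputs gives $\operatorname{Var}M\le m/4$.

Let $M^*$ denote $M$ under the dealt plan. The distribution of $H$ is the same for all plans. By Lemma 1 and (7), every plan has $\mathbb E N\le\min(\mathbb E H,\mathbb E M^*)$. By (8), the dealt plan is within $(\sqrt{A+B}+\sqrt m)/4$ of this bound. ∎

### E. Proof of Theorem 2

**Part (a).** Let $F$ be the number of teams without a vacancy. Every other covered team uses at least one mentor place or incoming transfer, so $N\le F+C+R$. For all integers $a\ge0$ we have $1-q^a\le\sqrt{\kappa(q)a}$. By the Cauchy–Schwarz inequality,
$$\mathbb E F\le\sqrt{\kappa(q)\kappa(q')}\sum_t\sqrt{a_tb_t}\le\sqrt{\kappa(q)\kappa(q')AB}.$$

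**Part (b).** Put $\lambda=-\ln q$. For real $s>0$, the logarithmic derivative of $(1-q^s)^2/s$ has the sign of
$$\frac{2\lambda s}{e^{\lambda s}-1}-1,$$
which is strictly decreasing in $s$. So $s=2$ is an integer maximiser exactly when it is at least as good as $s=1$ and $s=3$. These comparisons read
$$1+q\ge\sqrt2\qquad\text{and}\qquad\frac{q^2}{1+q}\le\sqrt{3/2}-1,$$
which together say that $p\in J$. If $p,p'\in J$, then $n/2$ teams of type $(2,2)$ give
$$\mathbb E N=\tfrac n2(1-q^2)(1-q'^{\,2})=n\sqrt{\kappa(q)\kappa(q')}.$$
This attains the bound in (a).

**Part (c).** The upper bound follows from (a) and $N\le X$. For teams of type $(2,2)$, let $F'$ be the number of teams keeping at least one expert. Each such team has at most one vacancy, so Lemma 1 gives
$$N\ge\min(X,\ Y,\ F+R,\ F').$$
The four expectations are $pn$, $pn$, $\kappa(q)n+R$ and
$$\tfrac n2(1-q^4)=\kappa(q)n+q^2(1-q^2)n\ge\kappa(q)n+R.$$
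Their minimum is $U$. Each variable is binomial up to a shift, with variance at most $n/4$. Inequality (8) gives $\mathbb E N\ge U-\sqrt n$. ∎

### F. Proof of Theorem 3

**Part (a).** Without support, $\mathbb E N$ is the sum of $f$ over the teams. Sufficiency follows from Lemmas 5 and 2.

If (4) fails for role $h$, take two teams, four experts of role $h$ and three of every other role. Starting from the dealt plan, move one expert of role $h$ to the larger team. This changes $\mathbb E N$ by
$$q_h\prod_l(1-q_l)\cdot\Big[q_h\prod_{l\ne h}(1+q_l)-1\Big]>0.$$

**Part (b).** Take three experts in each of roles 1 and 2, two in role 3, and no transfers. Up to relabelling there are two plans: the dealt plan $(2,2,1),(1,1,1)$ and the crossed plan $(2,1,1),(1,2,1)$. Put $\Delta=q_1q_2(1-q_1)(1-q_2)>0$. Without mentors, the dealt plan is better by $(1-q_3)\Delta$.

Now provide one mentor place usable for role 1 or role 2.

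- If neither expert of role 3 stays, then $N=0$ in both plans.
- If both stay, then $N$ depends only on the two vacancy counts, since both patterns with counts $(1,1)$ give $N=1$. These counts have the same joint distribution in both plans.
- If exactly one stays, that expert's team is covered unless it lacks both other roles. The probabilities of lacking both, summed over the two teams, are $q_1q_2+q_1^2q_2^2$ in the dealt plan and $q_1^2q_2+q_1q_2^2$ in the crossed plan. The first sum exceeds the second by $\Delta$.

The crossed plan is therefore better by $q_3(1-q_3)\Delta$. Neither plan is optimal for both rosters. ∎
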